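\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{THEO}{Theorem}[section]
\newtheorem{LEMM}[THEO]{Lemma}
\newtheorem{REMA}[THEO]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}

\title[The weak Lebesgue property of $\ell_1$-sums]{The weak Lebesgue property of $\ell_1$-sums via a single functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mart\'{i}nez-Cervantes: the weak Lebesgue property passes from any family of Banach spaces to its $\ell_1$-sum. For a bounded function from $[0,1]$ into such a sum, one functional and countably many coordinates determine all points of weak continuity. The theorem then follows from Lebesgue's criterion for real-valued functions. No Riemann sums are estimated, and countable and uncountable sums are treated at once.
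\end{abstract}

\maketitle

\section{Introduction}

A real-valued Riemann integrable function is continuous almost everywhere (a.e.). For functions with values in a Banach space this is false, as Graves \cite{Graves} found in 1927, and Alexiewicz and Orlicz \cite{AO} showed that even weak continuity a.e.\ can fail. One says that a Banach space $X$ has the \emph{Lebesgue property} (LP) when all Riemann integrable functions $f\colon[0,1]\to X$ are norm continuous a.e., and the \emph{weak Lebesgue property} (WLP) when they are all weakly continuous a.e. For the LP see \cite{Gordon,GS}. The WLP is due to Wang \cite{Wang}. It holds for $L^1([0,1])$ \cite{WW} and for certain Lebesgue--Bochner spaces \cite{CRS}.

Mart\'{i}nez-Cervantes \cite[Theorem 2.13]{MC} proved that the WLP is preserved by arbitrary $\ell_1$-sums. His proof, the only one we know of, has three stages. First, as in \cite{WW,CRS}, an inductive choice of tags and an outer measure estimate give an abstract uniform integrability lemma. Next, this lemma is combined with a norm inequality and with the description of weakly convergent sequences in an $\ell_1$-sum to settle the countable case \cite[Lemmas 2.9 and 2.10, Theorem 2.11]{MC}. Finally, a second inductive choice of tags, with its own measure estimate, reduces arbitrary sums to countable ones. Each induction reaches a contradiction by producing two Riemann sums that are far apart. The later proofs of related results on the LP in \cite{Sofi,WYY} work in the same way.

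In Section 2 we prove the theorem in full (Theorem \ref{main}) by a direct argument. Given $f$, we construct one functional $\varphi$ such that, on each member of a countable base of $[0,1]$, the oscillation of $\varphi\circ f$ controls the norm oscillation of $f$ outside finitely many coordinates. The construction (Lemma \ref{hump}) involves neither integration nor measure, and the size of the index set plays no role in it. It then suffices to apply Lebesgue's criterion to $\varphi\circ f$ and the hypothesis to countably many coordinates of $f$.

The two devices used in Lemma \ref{hump} are known. Building a functional block by block is the gliding hump method of the classical proof of Schur's theorem on weak convergence in $\ell_1$ \cite{Schur}; see \cite{Tanbay} for the extension of that theorem to $\ell_1$-sums. A choice of sign is used to prevent cancellation in \cite[Lemma 2]{WW} and \cite[Lemmas 2.9 and 2.10]{MC}. Our contribution is to run the construction along a base of the topology instead of along a partition, which reduces the problem to the scalar case.

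\subsection*{Terminology and Preliminaries}

As in \cite{MC}, the scalars are real. The dual of $X$ is $X^*$, and its closed unit ball is $B_{X^*}$. A set $D\subseteq X$ is \emph{symmetric} if $D=-D$. The oscillation of a real function $g$ on a nonempty set $U$ is $\osc(g,U)=\sup_{s,t\in U}(g(s)-g(t))$.

Let $\{X_i\}_{i\in\Gamma}$ be a family of Banach spaces. Its $\ell_1$-sum $X=(\bigoplus_{i\in\Gamma}X_i)_{\ell_1}$ consists of the families $x=(x(i))_{i\in\Gamma}$ with $x(i)\in X_i$ and $\|x\|=\sum_{i\in\Gamma}\|x(i)\|<\infty$. We write $\pi_i(x)=x(i)$. For $F\subseteq\Gamma$, the projection $P_F\colon X\to X$ keeps the coordinates in $F$ and replaces the others by zero, and $Q_Fx=x-P_Fx$.

A function $f$ from $[0,1]$ into a Banach space is \emph{Riemann integrable} if its Riemann sums converge in norm as the mesh of the tagged partition tends to zero. Such a function is bounded, as one sees by moving one tag at a time in a fixed fine partition. If $T$ is a bounded linear operator, then $T\circ f$ is also Riemann integrable, because $T$ maps the Riemann sums of $f$ to those of $T\circ f$. Apart from these two remarks and the Hahn--Banach theorem, we need only the following half of Lebesgue's criterion.

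\begin{THEO}[{Lebesgue; see \cite[Theorem 11.33]{Rudin}}]
\label{lebesgue}
Every Riemann integrable function $g\colon[0,1]\to\R$ is continuous a.e.
\end{THEO}

\section{The weak Lebesgue property of $\ell_1$-sums}

Throughout this section $\Gamma$ is an arbitrary set and $X=(\bigoplus_{i\in\Gamma}X_i)_{\ell_1}$.

\begin{LEMM}
\label{hump}
Let $(D_n)_{n=1}^\infty$ be a sequence of nonempty bounded symmetric subsets of $X$. Then there are a functional $\varphi\in X^*$ and finite sets $F_n\subseteq\Gamma$ such that
\[
\sup_{x\in D_n}\|Q_{F_n}x\|\leq 3\sup_{x\in D_n}\varphi(x)\qquad\text{for every } n\in\N.
\]
\end{LEMM}

\begin{proof}
We choose recursively finite sets $\emptyset=F_1\subseteq F_2\subseteq\cdots$, together with a functional $\varphi_i\in B_{X_i^*}$ for each $i$ in their union. Suppose that $F_n$ and $(\varphi_i)_{i\in F_n}$ have been chosen, and put
\[
d_n=\sup_{x\in D_n}\|Q_{F_n}x\|=\sup_{x\in D_n}\sum_{i\notin F_n}\|x(i)\|<\infty.
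\]
Pick $x_n\in D_n$ and a finite set $F_{n+1}\supseteq F_n$ such that
\[
\sum_{i\in F_{n+1}\setminus F_n}\|x_n(i)\|\geq\frac{2}{3}d_n,
\qquad\text{and hence}\qquad
\sum_{i\notin F_{n+1}}\|x_n(i)\|\leq\frac{1}{3}d_n.
\]
(If $d_n=0$, any choice will do.) Replacing $x_n$ by $-x_n\in D_n$ if necessary, we also have $\sum_{i\in F_n}\varphi_i(x_n(i))\geq0$. To complete the step, choose for each $i\in F_{n+1}\setminus F_n$ a functional $\varphi_i\in B_{X_i^*}$ with $\varphi_i(x_n(i))=\|x_n(i)\|$.

Set $\varphi_i=0$ for $i\notin\bigcup_nF_n$, and define $\varphi\in B_{X^*}$ by $\varphi(x)=\sum_{i\in\Gamma}\varphi_i(x(i))$. Splitting this sum over $F_n$, $F_{n+1}\setminus F_n$ and $\Gamma\setminus F_{n+1}$ gives
\[
\varphi(x_n)\geq 0+\frac{2}{3}d_n-\frac{1}{3}d_n=\frac{1}{3}d_n.\qedhere
\]
\end{proof}

\begin{THEO}[{\cite[Theorem 2.13]{MC}}]
\label{main}
If $X_i$ has the WLP for every $i\in\Gamma$, then $X$ has the WLP.
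\end{THEO}

\begin{proof}
Let $f\colon[0,1]\to X$ be Riemann integrable, and let $(U_n)_{n=1}^\infty$ be a base of nonempty open sets for the topology of $[0,1]$. The sets $D_n=\{f(s)-f(t): s,t\in U_n\}$ are nonempty, bounded and symmetric. Lemma \ref{hump} therefore gives $\varphi\in X^*$ and finite sets $F_n\subseteq\Gamma$ such that
\begin{equation}
\label{tail}
\|Q_{F_n}(f(s)-f(t))\|\leq 3\osc(\varphi\circ f,U_n)\qquad\text{for all } n\in\N \text{ and } s,t\in U_n.
\end{equation}
The set $J=\bigcup_nF_n$ is countable, and the functions $\varphi\circ f$ and $\pi_i\circ f$ are Riemann integrable. By Theorem \ref{lebesgue} and the hypothesis, almost every $t\in[0,1]$ satisfies both of the following conditions:
\begin{enumerate}
\item[(a)] $\varphi\circ f$ is continuous at $t$;
\item[(b)] $\pi_i\circ f$ is weakly continuous at $t$ for every $i\in J$.
\end{enumerate}

Fix such a point $t$, and let $x^*\in B_{X^*}$ and $\varepsilon>0$. By (a), there is $n$ with $t\in U_n$ and $\osc(\varphi\circ f,U_n)\leq\varepsilon$. Then \eqref{tail} yields
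\begin{equation}
\label{split}
|x^*(f(s)-f(t))|\leq|x^*(P_{F_n}(f(s)-f(t)))|+3\varepsilon\qquad\text{for all } s\in U_n.
\end{equation}
Since $F_n$ is a finite subset of $J$, condition (b) shows that the first term on the right tends to zero as $s\to t$. As $\varepsilon$ and $x^*$ were arbitrary, $f$ is weakly continuous at $t$.
\end{proof}

\begin{REMA}
The choice of $\varphi$ and $J$, and the passage from {\rm(a)} and {\rm(b)} to weak continuity, use only that $f$ is bounded and that its domain has a countable base. Conversely, weak continuity at $t$ clearly implies {\rm(a)} and {\rm(b)}. So, with no assumption on the spaces $X_i$, every bounded function $f$ from a second countable space into $X$ admits a functional $\varphi\in X^*$ and a countable set $J\subseteq\Gamma$ for which {\rm(a)} and {\rm(b)} describe exactly the points of weak continuity of $f$.
\end{REMA}

\begin{REMA}
The same proof shows that the LP is preserved by arbitrary $\ell_1$-sums. If every $X_i$ has the LP, we may require norm continuity in {\rm(b)} and replace \eqref{split} by
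\[
\|f(s)-f(t)\|\leq\|P_{F_n}(f(s)-f(t))\|+3\varepsilon\qquad\text{for all } s\in U_n.
\]
The stability of the LP under $\ell_1$-sums is attributed in \cite{GS} to da Rocha Filho. Taking $X_i=\R$ recovers the known fact that $\ell_1(\Gamma)$ has the LP; see \cite[Corollary 2.14]{MC} and the references given there.
\end{REMA}

\end{document}
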